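# A short proof of the classification of cusp Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leitner showed that the subgroups of $PGL_4(\mathbb R)$ that are isomorphic to $\mathbb R^2$ and have a strictly convex orbit form four families. We give a short proof by linear algebra, valid in every dimension. The group generates a commutative algebra, convexity gives this algebra a Lorentzian form, and the signature forces the normal form. We also correct the parameter range of the diagonal family in the original statement. An independent last section gives a short proof that $PGL_4(\mathbb R)$ has fifteen conjugacy classes of subgroups isomorphic to $\mathbb R^3$.

## 1. Introduction

A convex subset of $\mathbb RP^n$ with nonempty interior is *properly convex* if its closure misses some hyperplane. An orbit of a Lie subgroup of $PGL_{n+1}(\mathbb R)$ is a *strictly convex hypersurface* if it has dimension $n-1$, lies in the frontier of a properly convex set, and contains no line segment. By invariance of domain, it is then open in that frontier.

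Following [L], a *cusp Lie group* is a Lie subgroup $H\cong\mathbb R^{n-1}$ of $PGL_{n+1}(\mathbb R)$ with such an orbit. These groups describe the generalized cusps of convex projective manifolds [CLT].

**Theorem 1** (Leitner [L, Theorem 0.1]). *Every cusp Lie group in $PGL_4(\mathbb R)$ is conjugate to exactly one of the following groups, and each of them is a cusp Lie group. Here $a,b,c$ range over $\mathbb R$.*

$$C([r:s:t])=\{\operatorname{diag}(e^a,e^b,e^c,e^{-a-b-c}) : ra+sb+tc=0\},\qquad r\ge s\ge t>\tfrac{r+s}{3};$$

$$E(s)=\left\{\begin{pmatrix}e^{b-a}&0&0&0\\0&e^a&e^a(a+bs)&0\\0&0&e^a&0\\0&0&0&e^{-a-b}\end{pmatrix}\right\},\qquad 0\le s<\tfrac12;$$

$$F=\left\{\begin{pmatrix}e^a&e^ab&e^a(a+\frac12b^2)&0\\0&e^a&e^ab&0\\0&0&e^a&0\\0&0&0&e^{-3a}\end{pmatrix}\right\};\qquad
N=\left\{\begin{pmatrix}1&a&b&\frac12(a^2+b^2)\\0&1&0&a\\0&0&1&b\\0&0&0&1\end{pmatrix}\right\}.$$

The arXiv version of [L] prints the larger range $r\ge s\ge t>0$ for the first family. With that range, "exactly one" fails (see §3). The larger range becomes correct if the last diagonal entry is replaced by $1$, which appears to be the intended normalization. We prove both corrected forms.

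The proof is no longer in general dimension, so we give it there. Let $0\le k\le n$ and $\psi\in(0,\infty)^k$. For $x\in\mathbb R^k$, write $D(x)=\operatorname{diag}(e^{x_1},\dots,e^{x_k})$. Define $H_\psi\subset PGL_{n+1}(\mathbb R)$ by

$$H_\psi=\{D(x)\oplus(1) : x\in\mathbb R^n,\ \psi\cdot x=0\}\qquad\text{if }k=n,$$

$$H_\psi=\left\{D(x)\oplus\begin{pmatrix}1&u^{T}&\frac12|u|^2-\psi\cdot x\\0&I&u\\0&0&1\end{pmatrix} : x\in\mathbb R^k,\ u\in\mathbb R^{n-1-k}\right\}\qquad\text{if }k<n.$$

**Theorem 2** (cf. Ballas–Cooper–Leitner [BCL1]). *Let $n\ge2$. The cusp Lie groups in $PGL_{n+1}(\mathbb R)$ are exactly the conjugates of the groups $H_\psi$. Two groups $H_\psi$ and $H_{\psi'}$ are conjugate if and only if $\psi'$ is a positive multiple of a permutation of $\psi$.*

### Previous proofs

Leitner first classifies the subgroups of $PGL_4(\mathbb R)$ isomorphic to $\mathbb R^3$. For this she uses the Winternitz–Zassenhaus classification of maximal abelian subalgebras, Haettel's list of ten types [H], and a table of orbit closures. She then finds by computer the second fundamental forms for the two-dimensional subgroups of all fifteen groups. Finally she settles conjugacy family by family.

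The strongest earlier result I know is that of Ballas, Cooper and Leitner [BCL1, Theorems 0.1 and 0.2], restated for translation groups in [BCL2, Theorem 2.5]. They classify generalized cusps in all dimensions, and the groups $H_\psi$ are theirs. Their proof builds on the work of Cooper, Long and Tillmann, and proceeds by reduction to block upper triangular form. They also treat lattices and nilpotent holonomy, which we do not.

### What is new

The classifications are known. The contribution is the proof, together with the correction above.

The proof of Theorem 1 occupies §§2–3. It uses no classification of subalgebras, no curvature computation and no theory of projective manifolds. It does not assume that $H$ is triangular or lies in a larger abelian group. Its only algebraic input beyond linear algebra is that a finite-dimensional commutative real algebra is a product of local algebras, each with nilpotent maximal ideal and residue field $\mathbb R$ or $\mathbb C$ [AM, Chapter 8]. The parameters $\psi_i$ appear as the values of a linear form on idempotents, so uniqueness needs no matrix calculation.

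Section 4 reproves Leitner's classification of the fifteen groups, also without quoting any list. It is not needed for Theorem 1.

### Borrowed ideas

Identifying the representation space with a commutative algebra is the idea of the Hassett–Tschinkel correspondence [HT], developed for hypersurfaces in [AS]. Choi and Kim [CK] study homogeneous affine hypersurfaces through algebras with a compatible inner product. The height function in (1) below is used in [BCL2]. The block types met in Step 3 also occur in Fels and Kaup's classification of tube realizations of the sphere [FK, §4]. No result of these papers is used here.

## 2. Proof of Theorem 2

We begin with two elementary observations.

Let $H\cong\mathbb R^m$ be a Lie subgroup of $PGL(V)$, and let $W\subset\operatorname{End}V$ be the preimage of its Lie algebra. Then $1\in W$ and $\dim W=m+1$. The elements of $W$ commute, because their commutators are scalars of trace zero. Moreover $H=\{[e^w]:w\in W\}$, and since $H\cong\mathbb R^m$,

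$$\text{for } w\in W,\quad e^w\text{ is scalar only if }w\text{ is scalar.}\tag{0}$$

**Lemma 3.** *Let $A\subset\operatorname{End}V$ be a commutative algebra containing $1$, and suppose $Av=V$. Then $a\mapsto av$ identifies $V$ with $A$ acting on itself by multiplication.*

*Proof.* The map is $A$-linear and onto. If $av=0$, then $aV=aAv=Aav=0$, so $a=0$. ∎

Now let $V=\mathbb R^{n+1}$, and let $H$ be a cusp Lie group with strictly convex orbit $S=H[v]$. Let $A$ be the commutative algebra generated by $W$.

### Step 1. Convexity as an inequality in $A$

The closure of the convex set lifts to a closed convex cone that contains $v$ and contains no line. By connectedness, this cone contains every $e^wv$ with $w\in W$. Choose a linear form $\ell\ne0$ that is nonnegative on the cone and vanishes at $v$.

The function $w\mapsto\ell(e^wv)$ has a minimum at $0$, so $\ell(Wv)=0$. Since $S$ is a hypersurface, $Wv=\ker\ell$. The form $\ell$ vanishes at no other point of $S$. Otherwise a segment from $[v]$ to that point would lie in the frontier, and its part near $[v]$ would lie in $S$.

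Thus $Av$ contains the hyperplane $Wv$ and a vector $e^wv$ outside it, so $Av=V$. By Lemma 3 we identify $V$ with $A$. Then $\ell$ becomes a linear form $\varphi$ on $A$, and (0) gives

$$\ker\varphi=W,\qquad \varphi(e^w)>0\quad\text{for all }w\in W\setminus\mathbb R1.\tag{1}$$

### Step 2. The form $\langle a,b\rangle=\varphi(ab)$ is Lorentzian

Here *Lorentzian* means nondegenerate with exactly one negative square.

Suppose $\varphi(aA)=0$. Then $a\in W$ and $\varphi(e^a)=\varphi(1)=0$. By (1), $a$ is scalar, and hence zero because $\varphi\neq0$. So the form is nondegenerate.

For $w\in W$ we have
$$0\le\varphi(e^{tw})=\tfrac12t^2\langle w,w\rangle+O(t^3).$$
So the form is nonnegative on a hyperplane, and has at most one negative square. It has one because $\langle1,1\rangle=0$.

We will use two standard facts about Lorentzian forms. A totally isotropic subspace has dimension at most one. If $z\ne0$ is isotropic, then $z^\perp/\mathbb Rz$ is positive definite.

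### Step 3. The signature determines the algebra

Write $A=A_0\times A_1\times\dots\times A_k$ with each $A_i$ local, and let $e_i$ be the unit of $A_i$. The factors are mutually orthogonal. So one of them, say $A_0$, is Lorentzian, and the others are positive definite.

A positive definite factor contains no nonzero element of square zero, so it is a field. It is not $\mathbb C$, where $\langle i,i\rangle=-\langle1,1\rangle$. Hence, using $\varphi(1)=0$,

$$A_i=\mathbb Re_i,\quad \psi_i:=\varphi(e_i)=\langle e_i,e_i\rangle>0\quad(1\le i\le k),\qquad \varphi(e_0)=-\sum_{i=1}^k\psi_i .$$

Let $\mathfrak m$ be the maximal ideal of $A_0$.

**If $\mathfrak m=0$, then $A_0=\mathbb R$.** Suppose instead that $A_0=\mathbb C$. Then $k=n-1\ge1$, so $\varphi(e_0)<0$. Hence $\ker\varphi$ contains an element $w=\alpha\pm2\pi i$ of $A_0$ with $\alpha\ge0$. In $A$ we have $e^w=1+(e^\alpha-1)e_0$. So $\varphi(e^w)\le0$, contradicting (1).

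**If $\mathfrak m\ne0$,** choose $z\ne0$ in its last nonzero power, so that $z\mathfrak m=0$ and $z^2=0$. The subspace $zA_0\cong A_0/\mathfrak m$ is totally isotropic, so it is a line. Thus $\mathfrak m$ is a hyperplane of $A_0$, and it equals $z^\perp\cap A_0$. In particular $\varphi(z)=\langle z,e_0\rangle\neq0$, and we scale $z$ so that $\varphi(z)=1$.

The space $\mathfrak m/\mathbb Rz$ is positive definite. Multiplication by any $a\in\mathfrak m$ induces on it an operator that is both self-adjoint and nilpotent, hence zero. So $\mathfrak m^2\subset\mathbb Rz$. Put $U=\mathfrak m\cap\ker\varphi$. Then $U$ is positive definite, and

$$A_0=\mathbb Rz\oplus U\oplus\mathbb Re_0,\qquad z^2=zu=0,\qquad uu'=\langle u,u'\rangle z\quad(u,u'\in U).\tag{2}$$

The coefficient in the last formula is found by applying $\varphi$.

### Step 4. Reading off the group

Modulo scalars, each $w\in W$ has a unique representative whose $e_0$-coefficient is zero.

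If $A_0=\mathbb R$, then $k=n$, and these representatives are the elements $w=\sum x_ie_i$ with $\psi\cdot x=0$. So $H=H_\psi$ in the basis $e_1,\dots,e_n,e_0$.

In case (2), the representatives are $w=\sum x_ie_i+u-(\psi\cdot x)z$, with $x\in\mathbb R^k$ and $u\in U$. Then

$$e^w=\sum_{i=1}^k e^{x_i}e_i+\left(\tfrac12|u|^2-\psi\cdot x\right)z+u+e_0.$$

Take the basis consisting of $e_1,\dots,e_k$, then $z$, then an orthonormal basis of $U$, then $e_0$. In this basis, multiplication by $e^w$ is the matrix defining $H_\psi$.

So in both cases $H$ is conjugate to $H_\psi$.

### Step 5. Converse and uniqueness

Given any $\psi$, the formulas of Step 3 define an algebra $A$ and a form $\varphi$, and $H_\psi$ is $\exp(\ker\varphi)$ modulo scalars. Clearly $H_\psi\cong\mathbb R^{n-1}$. In the affine chart where the $e_0$-coordinate is $1$, the orbit of $[1]$ is the boundary of

$$\Big\{y:\ \sum\psi_i\log y_i\ge0\Big\}\quad(k=n),\qquad\text{or}\qquad\Big\{(y,h,u):\ h\ge\tfrac12|u|^2-\sum\psi_i\log y_i\Big\}\quad(k<n),$$

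where $y\in(0,\infty)^k$. These closed convex sets contain no affine line, so they are properly convex. Their boundaries contain no segment, because $-\log$ and $|u|^2$ are strictly convex. Hence $H_\psi$ is a cusp Lie group.

By Step 1, the algebra generated by $\ker\varphi$ has dimension $n+1$, so it is all of $A$. The form $\varphi$ has the sign required in (1), because for $w$ as in Step 4,
$$\varphi(e^w)=\sum\psi_i(e^{x_i}-1-x_i)+\tfrac12|u|^2,$$
with $u=0$ when $k=n$.

Any cusp Lie group determines $W$ and $A$, and (1) determines $\varphi$ up to a positive factor. The $\psi_i$ are the positive values of $\varphi$ on the units of the local factors of $A$. Therefore $\psi$, up to order and positive scale, is a conjugacy invariant.

Conversely, Steps 3 and 4 may be applied to $H_\psi$ with any positive multiple of $\varphi$ and any ordering of $A_1,\dots,A_k$. So rescaling or permuting $\psi$ gives a conjugate group. ∎

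## 3. Proof of Theorem 1

Take $n=3$ in Theorem 2. We identify the groups up to a permutation of the coordinates.

**$k=0$.** The group $H_\psi$ is $N$.

**$k=1$.** There is one class. Dividing the matrix of $F$ by $e^a$ gives $H_{(1/4)}$, with $x=-4a$ and $u=b$.

**$k=2$.** Dividing the matrix of $E(s)$ by $e^a$ gives $H_\psi$, with
$$x=(-2a-b,\ b-2a),\qquad\psi=\tfrac14(1+2s,\ 1-2s).$$
As $s$ runs through $[0,\frac12)$, the ratio $\psi_1/\psi_2$ takes each value in $[1,\infty)$ exactly once.

**$k=3$.** The classes are represented exactly once by the groups
$$\{\operatorname{diag}(e^{x_1},e^{x_2},e^{x_3},1):\psi\cdot x=0\},\qquad\psi_1\ge\psi_2\ge\psi_3>0\ \text{ up to scale}.$$
Dividing the matrix of $C([r:s:t])$ by its last entry turns $ra+sb+tc=0$ into $\psi\cdot x=0$, where
$$\psi=(3r-s-t,\ 3s-r-t,\ 3t-r-s).$$
This linear substitution is invertible. Under it, $\psi_1\ge\psi_2\ge\psi_3>0$ becomes $r\ge s\ge t>(r+s)/3$. ∎

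**Why the correction is needed.** Put $d=-a-b-c$. The equation $3a+b+c=0$ is equivalent to $3d+2b+2c=0$. So exchanging the first and last coordinates conjugates $C([3:1:1])$ to the cusp Lie group $C([3:2:2])$. Both parameters lie in the range $r\ge s\ge t>0$.

That range also contains $[2:2:1]$. For this parameter $A=\mathbb R^4$, and $W$ is the kernel of the form with coefficients $(3,3,-1,-5)$. The signature is $(2,2)$, so by Step 2 the group is not a cusp Lie group.

**Local convexity.** In [L] the groups are triangular, and convexity is tested by definiteness of the second fundamental form. Our proof covers that hypothesis too. For a suitable $\ell$ with kernel $Wv$, it says that $\ell(w^2v)>0$ for every nonscalar $w\in W$. This gives $Av=V$ and the conclusion of Step 2 at once. The factor $\mathbb C$ cannot occur because all eigenvalues are real. The rest is unchanged.

## 4. The fifteen subgroups isomorphic to $\mathbb R^3$

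A *block of size $d$* is a $(d-1)$-dimensional vector space $\mathfrak n$ of commuting nilpotent operators on $V=\mathbb R^d$.

For any space $\mathfrak n$ of commuting nilpotent operators, let $I=\mathfrak nV$ be the sum of the images and let $K$ be the common kernel. Put $p=\operatorname{codim}I$ and $q=\dim K$. Both are positive conjugacy invariants, and transposition exchanges them. We write $E_{ij}$ for the matrix units.

**Lemma 4.** *For $d\le3$, a space of commuting nilpotent operators on $\mathbb R^d$ has dimension at most $d-1$. Up to conjugacy there is one block of size $1$ and one of size $2$. The blocks of sizes $3$ and $4$ are listed below without repetition, with the names used in [L].*

| $d$ | Name | Basis | $(p,q)$ | Origin in the proof |
|---|---|---|---|---|
| 3 | $F_1$ | $E_{12}+E_{23},\ E_{13}$ | $(1,1)$ | one generator |
| 3 | $F_3$ | $E_{23},\ E_{13}$ | $(1,2)$ | zero product |
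| 3 | $F_2$ | $E_{12},\ E_{13}$ | $(2,1)$ | transpose of $F_3$ |
| 4 | $N_1$ | $E_{12}+E_{23}+E_{34},\ E_{13}+E_{24},\ E_{14}$ | $(1,1)$ | one generator |
| 4 | $N_4$ | $E_{12}+E_{34},\ E_{13}+E_{24},\ E_{14}$ | $(1,1)$ | indefinite form |
| 4 | $N_4'$ | $E_{12}+E_{24},\ E_{13}+E_{34},\ E_{14}$ | $(1,1)$ | definite form |
| 4 | $N_3$ | $E_{23}+E_{34},\ E_{24},\ E_{14}$ | $(1,2)$ | form of rank one |
| 4 | $N_7$ | $E_{34},\ E_{24},\ E_{14}$ | $(1,3)$ | zero product |
| 4 | $N_2$ | $E_{12}+E_{23},\ E_{13},\ E_{14}$ | $(2,1)$ | transpose of $N_3$ |
| 4 | $N_8$ | $E_{12},\ E_{13},\ E_{14}$ | $(3,1)$ | transpose of $N_7$ |
| 4 | $N_5$ | $E_{23},\ E_{13}+E_{24},\ E_{14}$ | $(2,2)$ | $\operatorname{rank}Y=2$ |
| 4 | $N_6$ | $E_{12},\ E_{34},\ E_{14}$ | $(2,2)$ | $\operatorname{rank}Y=1$ |

*Proof.* **Case $p=1$.** Let $A=\mathbb R1\oplus\mathfrak m$, where $\mathfrak m$ is the nilpotent algebra generated by $\mathfrak n$. Choose $v\notin I$. Iterating $V=\mathbb Rv+\mathfrak nV$ gives $V=Av$. By Lemma 3, $\dim\mathfrak n\le\dim\mathfrak m=d-1$.

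So the blocks with $p=1$ are the commutative nilpotent algebras $\mathfrak m$ of dimension $d-1$, acting on $\mathbb R1\oplus\mathfrak m$. Conjugacy of blocks is isomorphism of algebras. For $d\le4$ the possibilities are as follows.

- The product is zero.
- $\dim\mathfrak m/\mathfrak m^2=1$. Then $\mathfrak m$ has one generator and $A=\mathbb R[x]/(x^d)$. This is a new case only for $d\ge3$.
- $\dim\mathfrak m=3$ and $\dim\mathfrak m^2=1$. Then $\mathfrak m^3=0$, and the product is given by a nonzero symmetric form on the plane $\mathfrak m/\mathfrak m^2$, up to a nonzero factor. This form is definite, indefinite, or of rank one.

**Case $q=1<p$.** These spaces are the transposes of those with $p=1<q$.

**Case $p,q\ge2$.** Now $\mathfrak n\subset\operatorname{Hom}(V/K,I)$, which has dimension $(d-q)(d-p)$. For $d\le3$ this is less than $d-1$. For a block of size $4$, it forces $\dim I=\dim K=2$.

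We claim that $I=K$. The subspace $I$ is invariant, so $I\cap K\ne0$. If $I\neq K$, choose a basis with $I=\operatorname{span}(v_1,v_2)$ and $K=\operatorname{span}(v_1,v_3)$. By nilpotency, $\mathfrak n\subset\operatorname{span}(E_{12},E_{14},E_{24})$, and equality holds by dimension. But $E_{12}$ and $E_{24}$ do not commute. This proves the claim.

Thus $\mathfrak n$ is a hyperplane $\{X:\operatorname{tr}(XY)=0\}$ in $\operatorname{Hom}(V/K,K)$, for some nonzero $Y\in\operatorname{Hom}(K,V/K)$. Every such hyperplane is a block. Bases of $K$ and $V/K$ can be chosen independently, so the rank of $Y$ is a complete invariant. ∎

**Theorem 5** (Leitner [L, Theorem 1.1]). *Up to conjugacy, the Lie subgroups of $PGL_4(\mathbb R)$ isomorphic to $\mathbb R^3$ are the images of the groups*
$$\exp\Big(\bigoplus_j(\mathbb R1\oplus\mathfrak n_j)\Big),$$
*where the $\mathfrak n_j$ are blocks whose sizes sum to $4$. The blocks are unique up to order and conjugacy. The partitions $1{+}1{+}1{+}1$, $2{+}1{+}1$, $2{+}2$, $3{+}1$ and $4$ therefore give $1+1+1+3+9=15$ classes.*

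The first three classes are Leitner's $C$, $E_1$ and $F_0$. The others are named in the table.

*Proof.* Given such a subgroup, let $W$ be the four-dimensional space defined at the start of §2, and let $A$ be the algebra it generates. The local factors $A_j$ of $A$ give a canonical splitting $V=\bigoplus V_j$. Put $d_j=\dim V_j$, and let $W_j\subset A_j$ be the restriction of $W$ to $V_j$. We claim that $\dim W_j\le d_j$.

If $A_j$ has residue field $\mathbb R$, then $W_j=\mathbb R1\oplus\mathfrak n_j$, where $\mathfrak n_j$ consists of nilpotent operators. The claim follows from Lemma 4 when $d_j\le3$, and from $\dim W=4$ when $d_j=4$.

If $A_j$ has residue field $\mathbb C$, it contains an element $J$ with $J^2=-1$, namely the semisimple part of a lift of $i$. Then $A_j$ is a commutative complex subalgebra of $M_1(\mathbb C)$ or $M_2(\mathbb C)$. A nonscalar $2\times2$ matrix has a two-dimensional centralizer, so $\dim_{\mathbb R}A_j\le d_j$.

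Since $W\subset\bigoplus W_j$ and $\sum d_j=4$, the claim forces $W=\bigoplus W_j$ and $\dim W_j=d_j$. In the complex case this gives $W_j=A_j$, so $W$ contains $J$, extended by zero. But $e^{2\pi J}=1$, contradicting (0). Hence every residue field is $\mathbb R$ and every $\mathfrak n_j$ is a block. The blocks are unique because the splitting is canonical.

Conversely, any such list of blocks gives a commuting four-dimensional space $W\ni1$ of matrices with real eigenvalues. Such a space satisfies (0), so the corresponding group is isomorphic to $W/\mathbb R1\cong\mathbb R^3$. ∎
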